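# Curve graphs are 10-hyperbolic, and all but finitely many are 6-hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every geodesic triangle in the curve graph of an orientable surface has a vertex within distance 9 of all three sides (10 for the two surfaces of complexity two). For all but finitely many surfaces the constant is 6. The best previous constants were 17 in general and 15 for closed surfaces. We also lower the constant for arc graphs from 7 to 5, and for arc-and-curve graphs from 9 to 6.

## 1. Introduction

Let $S=S_{g,n}$ be a compact connected orientable surface of genus $g$ with $n$ boundary components. Assume that $\xi(S)=3g-3+n\ge 2$, and put
$$N=\dim H_1(S;\mathbb Z/2)=2g+\max(n-1,0).$$
Write $\mathcal C(S)$, $\mathcal A(S)$ and $\mathcal{AC}(S)$ for the curve graph, the arc graph and the arc-and-curve graph. As in [HPW, K, KK], a graph is **$k$-hyperbolic** if for every triangle of geodesic edge-paths some vertex is within distance $k$ of all three sides. This is equivalent to the slim-triangle condition up to a linear change of constant.

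Masur and Minsky [MM] proved that $\mathcal C(S)$ is hyperbolic. Aougab [A], Bowditch [B], Clay–Rafi–Schleimer [CRS] and Hensel–Przytycki–Webb [HPW] showed independently that the constant can be chosen independent of $S$. The table lists the best explicit constants that I know of.

| Graph | Previous constant | This paper |
|---|---|---|
| $\mathcal C(S)$, any $S$ | 17 (Hensel–Przytycki–Webb [HPW]) | **9** (10 if $\xi=2$); **6** if $N\ge52$ |
| $\mathcal C(S)$, $S$ closed | 15 (Katayama–Kuno [KK]) | **9**; **6** if $g\ge 11$ |
| $\mathcal{AC}(S)$, $n>0$ | 9 (Kuno [K]) | **6** |
| $\mathcal A(S)$, $n>0$ | 7 [HPW] | **5** |

Call $S$ **large** if it is closed of genus at least 11, or if $N\ge 52$. All but finitely many surfaces are large.

**Theorem A.** *If $S$ is large, then $\mathcal C(S)$ is 6-hyperbolic.*

**Theorem B.** *The graph $\mathcal C(S)$ is 9-hyperbolic if $\xi(S)\ge3$, and 10-hyperbolic if $\xi(S)=2$.*

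**Theorem C.** *If $n>0$, then $\mathcal A(S)$ is 5-hyperbolic and $\mathcal{AC}(S)$ is 6-hyperbolic.*

On a closed surface of genus at least 11, we also show that every bicorn of two curves lies within 5 of every geodesic joining them (Proposition 4). The previous bounds were 14 [CJM] and 13 [KK]. I do not claim that any of the new constants is optimal.

**Method.** We use the unicorn arcs of [HPW], which go back to Hatcher's surgery, and the bicorn curves of Przytycki and Sisto [PS]. There are two new ingredients.

The first is Theorem 3. Bicorn *triangles* on closed surfaces are known to be 2-slim [PS, KK]. We prove that on large surfaces bicorn *quadrilaterals* are 2-slim. The proof counts homological ranks. It is related in spirit to the Euler characteristic count for disjoint filling systems in [CRS]. Homology classes of bicorns were used for another purpose by Rasmussen [R].

The second replaces the logarithmic estimates of [HPW, KK] by a direct shortcut. If a bicorn or unicorn is far from a geodesic, we build a strictly shorter path with the same endpoints.

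## 2. Preliminaries

Until Section 5, $d$ denotes distance in $\mathcal C(S)$. "Misses" means "is disjoint from".

### Strands and bicorns

We represent any finite list of essential curves and arcs by **strands**. These are representatives that are pairwise transverse and in minimal position, with no triple points and no shared endpoints. Repeated classes are represented by disjoint parallel copies. A **segment** is a compact subarc of a strand.

Let $\alpha$ be a segment and $z$ another strand. An **$\alpha$-loop** of $z$ is a segment of $z$ that meets $\alpha$ exactly in its two endpoints. Together with the part of $\alpha$ between these endpoints it forms a simple closed curve, its **bicorn**. By minimal position, no bicorn is null-homotopic.

### Rank

For a finite graph $Z\subset S$, let $h(Z)$ be the dimension of the image of $H_1(Z;\mathbb Z/2)$ in $H_1(S;\mathbb Z/2)$. We say that $Z$ **carries** a curve if the curve is isotopic into a regular neighbourhood of $Z$.

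**Lemma 1.** *Let $P,Q,Z\subset S$ be finite graphs.*

*(a) If $P\cap Q$ consists of $k\ge1$ points, then $h(P\cup Q)\le h(P)+h(Q)+k-1$. In particular, attaching an arc raises $h$ by at most one.*

*(b) If $h(Z)<N$, then some vertex of $\mathcal C(S)$ is within 1 of every essential curve carried by $Z$. Hence any two such curves are within 2 of each other.*

*(c) If $P$ and $Q$ are connected and $P\cap Q$ consists of $k\ge 0$ points, each interior to an edge of $Q$, then $h(P)+h(Q)\le N+1+k$.*

*(d) If $N\ge4$ and two essential curves satisfy $i(c,c')\le2$, then $d(c,c')\le 2$.*

*Proof.* Push the graphs into the interior of $S$. Part (a) follows from the Mayer–Vietoris sequence.

(b) Joining components by arcs, we may assume that $Z$ is connected. We may also assume that it carries an essential curve. Let $W$ be a regular neighbourhood of $Z$. If no component of $\partial W$ were essential, then $S$ would be obtained from $W$ by adding discs and peripheral annuli, and so $h(Z)=N$. An essential component of $\partial W$ is the required vertex.

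(c) We first show that pairwise disjoint connected graphs $Z_j$ satisfy
$$\sum_j\bigl(h(Z_j)-1\bigr)\le N-1. \tag{1}$$
Discard those with $h(Z_j)=0$. Let $W_j$ be a thin neighbourhood of $Z_j$ together with its complementary discs. No remaining $Z_j$ lies in a disc, so the $W_j$ are disjoint. If some $W_j$ is a closed surface, there is only one term and (1) is clear. Otherwise $h(Z_j)-1\le-\chi(W_j)$. The complement of $\bigcup W_j$ has no disc component, so the sum is at most $-\chi(S)\le N-1$.

Now delete from $Q$ small open intervals around the $k$ points, leaving components $Q_1,\dots,Q_s$. When the intervals are restored, $s-1$ of them only reconnect components, and each of the others raises $h$ by at most one. So $h(Q)-1\le\sum_j(h(Q_j)-1)+k$. Apply (1) to $P,Q_1,\dots,Q_s$.

(d) We have $h(c\cup c')\le3$, so (b) applies. ∎

### Peripheral bicorns

An inessential bicorn cuts off an annulus containing a component of $\partial S$. We call this annulus its **lobe**.

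**Lemma 2.** *Let $z$ be a closed strand and $\alpha$ a segment of another strand $u$.*

*(a) If the bicorn of an $\alpha$-loop of $z$ has a lobe $A$, then at both corners both strands continue outside $A$.*

*(b) Let $z',z''$ be consecutive $\alpha$-loops of $z$. If their bicorns have lobes $A',A''$, then these lobes meet in a point or an arc of $\alpha$, and the frontier of a regular neighbourhood of $A'\cup A''$ is an essential curve. Thus $\alpha\cup z'\cup z''$ always carries an essential curve.*

*Proof.* (a) Write the bicorn as $\alpha'\cup z'$. At a corner $p$ the strands cross, so their two continuations lie on the same side of the bicorn. Suppose they enter $A$. Follow $z$ from $p$ until it first returns to the bicorn, at a point $q\in\alpha'$. The point $q$ is not the other corner, because the essential curve $z$ cannot lie in $A$.

The arc just traced cuts a disc off $A$. The boundary of this disc consists of the traced arc and one of the two arcs of the bicorn from $p$ to $q$. In either case it is a bicorn of $u$ and $z$. This contradicts minimal position.

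(b) By (a), the graph $\alpha\cup z'\cup z''$ misses the interiors of both lobes. So the lobes have disjoint interiors, and they meet in the intersection of two subsegments of $\alpha$ with a common endpoint. A regular neighbourhood of $A'\cup A''$ is therefore a pair of pants containing two components of $\partial S$. Its frontier is essential because $\xi(S)\ge2$. ∎

### Unicorns

Give each arc strand a preferred end. A **ray** is a segment starting at that end. A **unicorn** of arcs $u,v$ is the union of a ray of $u$ and a ray of $v$ that meet only at their common tip. It is an essential arc.

Let $\mathcal P(u,v)$ be the set of isotopy classes of $u$, $v$ and their unicorns. It does not depend on the choice of representatives. We use the following facts, valid for any arcs $u,v,w$ [HPW, Lemmas 3.3 and 3.4].

- **(U1)** Each element of $\mathcal P(u,v)$ is equal or adjacent in $\mathcal A(S)$ to an element of $\mathcal P(u,w)\cup\mathcal P(w,v)$.
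- **(U2)** There are elements of $\mathcal P(u,v)$, $\mathcal P(v,w)$ and $\mathcal P(u,w)$ that are pairwise equal or adjacent.

## 3. Large surfaces

In this section $S$ is large. Put $t=2$ if $S$ is closed and $t=3$ otherwise. Thus $N\ge22$ if $t=2$, and $N\ge52$ if $t=3$.

A **frame** for curves $u,v$ is a union $\alpha\cup\beta$ of segments $\alpha\subset u$ and $\beta\subset v$ with exactly $t$ common points. Every frame carries an essential curve. For $t=2$ its bicorn is one, and for $t=3$ we use Lemma 2(b).

Let $B(u,v)$ consist of $u$, $v$ and all essential curves carried by frames for $u,v$. This set depends only on the isotopy classes, since minimal position of two intersecting curves is unique up to isotopy. If $S$ is closed, it contains all bicorns of $u$ and $v$. Clearly:
$$\text{a vertex within 1 of both $u$ and $v$ is within 1 of every element of }B(u,v). \tag{2}$$

**Theorem 3 (quadrilaterals are 2-slim).** *For any curves $u,x,w,v$, every $c\in B(u,v)$ is within 2 of $B(u,x)\cup B(x,w)\cup B(w,v)$.*

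*Proof.* Suppose not. Then $c\ne u,v$, so $c$ is carried by a frame $K=\alpha\cup\beta$ with $\alpha\subset u$ and $\beta\subset v$. Shorten $\alpha$ so that its endpoints lie on $\beta$. Lemma 1(b) gives:

> (∗) If a graph $Z\supset K$ contains $x$, or $w$, or a frame for one of the pairs $(u,x)$, $(x,w)$, $(w,v)$, then $h(Z)=N$.

**Step 1.** *There are segments $\sigma\subset x$ and $\tau\subset w$ with*
$$|\sigma\cap\alpha|\le t-2,\qquad |\tau\cap\beta|\le t-2,\qquad h(\beta\cup\sigma),\ h(\alpha\cup\tau)\ \ge\ N-2t+1 .$$

If $|x\cap\alpha|\ge t$, take a segment $\sigma\subset x$ with exactly $t$ points on $\alpha$, two of them its endpoints. Then $h(K\cup\sigma)=N$ by (∗). Since $\alpha$ meets $\beta\cup\sigma$ in $2t$ points, Lemma 1(a) gives $h(\beta\cup\sigma)\ge N-2t+1$.

If $|x\cap\alpha|\le t-1$, the same argument gives $h(\beta\cup x)\ge N-2t+2$. Obtain $\sigma$ by deleting a small open interval from $x$, placed around a point of $x\cap\alpha$ if there is one. This lowers the rank by at most one.

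In both cases, trim $\sigma$ to its first and last points on $\beta$. This does not change $h(\beta\cup\sigma)$, and now $|\sigma\cap\alpha|\le t-2$. The construction of $\tau$ is symmetric.

The segment $\sigma$ is a concatenation of $\beta$-loops, and $\tau$ is a concatenation of $\alpha$-loops. Call these loops **letters**, and call a union of consecutive letters a **block**. For unions of letters $U\subset\sigma$ and $V\subset\tau$, put
$$r(U)=h(\beta\cup U),\qquad r'(V)=h(\alpha\cup V).$$
Each is the dimension of the span of the homology classes of the corresponding bicorns.

**Step 2 (large ranks force crossings).** *For all such $U$ and $V$,*
$$r(U)+r'(V)\le N+3t-5+|U\cap V|. \tag{3}$$

Let $\alpha^\circ$ be $\alpha$ with tiny end pieces removed, so that $|\alpha^\circ\cap\beta|=t-2$. The connected graphs $\beta\cup U$ and $\alpha^\circ\cup V$ meet in at most $3(t-2)+|U\cap V|$ points. Apply Lemma 1(c).

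**Step 3 (blocks of small rank rarely cross).** *Put $M=N-4t+4$. For blocks $I\subset\sigma$ and $J\subset\tau$,*
$$r(I)+r'(J)\le M\quad\Longrightarrow\quad |I\cap J|\le t-1. \tag{4}$$

Otherwise choose a subsegment $J'\subset J$ with exactly $t$ points on $I$. Then $I\cup J'$ is a frame for $x,w$. The graphs $\beta\cup I$ and $\alpha\cup J'$ meet in at most $2t+2(t-2)=4t-4$ points. By Lemma 1(a), their union has rank at most $M+4t-5=N-1$. This contradicts (∗).

**Step 4 (counting).** Put $\rho=7$ if $t=2$, and $\rho=21$ if $t=3$. Adding a letter raises the rank by at most one, so $\tau$ has an initial block $J$ with $r'(J)=M-\rho$. By Step 1 we can choose $D=\rho+2t-3$ further letters $f_1,\dots,f_D$ of $\tau$ such that
$$V=J\cup f_1\cup\dots\cup f_D\quad\text{satisfies}\quad r'(V)=N-2t+1 .$$

Cut $\sigma$ into consecutive blocks $I_1,I_2,\dots$, each of rank exactly $\rho$, except that the last may have smaller rank. By (4), each meets $J$ at most $t-1$ times. Let $I$ be the union of the first five blocks, or of all of them if there are fewer. Applying (3) to $I$ and $J$ gives
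$$r(I)\le N+3t-5+5(t-1)-(M-\rho)=\rho+12t-14 .$$
The right side is 17 if $t=2$ and 43 if $t=3$. Since $S$ is large,
$$r(I)\le M-1<r(\sigma).$$
In particular $I\neq\sigma$. So $I_1,\dots,I_5$ all exist and have rank exactly $\rho$.

Applying (3) to $I_k$ and $V$ gives $|I_k\cap V|\ge\rho-5t+6$. At most $t-1$ of these points lie on $J$. Summing over the five blocks,
$$|I\cap(f_1\cup\dots\cup f_D)|\ \ge\ 5(\rho-6t+7).$$
On the other hand $r(I)+r'(f_j)\le M$, so (4) shows that each $f_j$ meets $I$ at most $t-1$ times. Hence
$$5(\rho-6t+7)\le(t-1)(\rho+2t-3).$$
This reads $10\le8$ if $t=2$, and $50\le48$ if $t=3$. Both are false. ∎

**Proposition 4.** *If $G=(x_0,\dots,x_m)$ is a geodesic, then every element of $B(x_0,x_m)$ is within 5 of $G$.*

*Proof.* Put $x_j=x_m$ for $j>m$, and write $B(j,k)=B(x_j,x_k)$. By (2), every element of $B(j,j+2)$ is within 1 of $x_{j+1}$. By Theorem 3, every element of $B(j,j+6)$ is therefore within 3 of $G$.

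Let $0\le j\le m$ and $e\in B(j,m)$. Theorem 3, applied with $x_{j+2}$ and $x_{j+4}$, shows that
$$d(e,x_{j+1})\le3,\quad\text{or}\quad d(e,x_{j+3})\le3,\quad\text{or}\quad d(e,B(j+4,m))\le2. \tag{5}$$
It follows that
$$d(e,x_m)\le m-j+2. \tag{6}$$
Indeed, for $j\ge m-2$ this follows from (2). For smaller $j$ it follows from (5) by downward induction, noting that $B(k,m)=\{x_m\}$ for $k\ge m$.

If $d(e,G)\ge4$, then only the last alternative of (5) can hold, and $j+4<m$. Applying (6) at the index $j+4$ gives
$$e\in B(j,m),\ \ d(e,G)\ge4\quad\Longrightarrow\quad d(e,x_m)\le m-j. \tag{7}$$
Symmetrically, if $e\in B(0,j)$ and $d(e,G)\ge4$, then $d(e,x_0)\le j$.

Now suppose that $c\in B(0,m)$ and $d(c,G)\ge6$. Then $c$ is not within 2 of any $B(p,p+6)$. By Theorem 3, for each $p\ge0$ it is within 2 of $B(0,p)$ or of $B(p+6,m)$. The second alternative holds for $p=0$ and fails when $p+6\ge m$. Take the largest $p$ for which it holds.

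We obtain $e\in B(p+6,m)$ and $e'\in B(0,p+1)$, both within 2 of $c$. Both are at distance at least 4 from $G$. By (7) and its mirror image,
$$m\le d(x_0,e')+d(e',e)+d(e,x_m)\le(p+1)+4+(m-p-6)=m-1,$$
a contradiction. ∎

**Proof of Theorem A.** Consider a geodesic triangle with vertices $a,b,o$. If two vertices are within 2 of each other, either one is a centre. Otherwise each pair of the three curves crosses at least $3\ge t$ times, by Lemma 1(d).

By Proposition 4, it suffices to find a vertex within 1 of each of $B(a,b)$, $B(b,o)$ and $B(a,o)$. We adapt the sweep used to prove (U2).

Cut each of $a,b,o$ open by deleting a small interval free of crossings. Call the three resulting segments **full**. We define pairs $(\alpha_k,\beta_k)$ of initial subsegments of the full segments of $a$ and $b$. Start with $\alpha_0$ full and with $\beta_0$ containing no crossing point of the three curves. Then proceed as follows.

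- If $\beta_k$ is not full and $|\alpha_k\cap\beta_k|\le t$, lengthen $\beta_k$ past one more crossing point, making it full if that was the last one.
- Otherwise shorten $\alpha_k$ past one crossing point.

Stop when $\beta_k$ is full and $\alpha_k$ contains no crossing point. At every stage $|\alpha_k\cap\beta_k|\le t+1$. Moreover, either $|\alpha_k\cap\beta_k|\ge t$ or one of the two segments is full.

Let $\omega_k$ be the shortest initial subsegment of the full segment of $o$ that has $t$ points on $\alpha_k$ or $t$ points on $\beta_k$. If there is none, let $\omega_k$ be full. The equality $|\omega_k\cap\alpha_k|=t$ holds at the first stage and fails at the last. Choose $k$ so that it holds for $k$ and fails for $k+1$.

Consider the three segments $\alpha_k$, $\beta_{k+1}$ and $\omega_k\cup\omega_{k+1}$. The pair $(\alpha_k,\beta_{k+1})$ occurs in our sequence, and each step passes only one crossing point. So any two of the three segments meet at most $t+1$ times. Also, any two of them either meet at least $t$ times or include a full segment.

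Let $Z$ be their union, with each full segment closed up again. Then $Z$ carries an element of each of the three sets $B(\cdot,\cdot)$. By Lemma 1(a),
$$h(Z)\le t+(2t+1)+3\le13<N.$$
Lemma 1(b) provides the required vertex. ∎

## 4. All surfaces

Until the proof of Theorem B, assume that $n\ge1$ and $N\ge4$. Among surfaces with boundary this excludes only $S_{1,2}$. Fix a boundary component $\partial_0$. All arc strands in this section have both ends on $\partial_0$.

A **closure** of an essential arc $e$ with ends on $\partial_0$ is a curve $e\cup\delta$, where $\delta$ is one of the two subarcs of $\partial_0$ joining the ends. At least one closure is essential, since $S$ is not a pair of pants. If $e,e'$ are disjoint arcs of this kind, then $h(\partial_0\cup e\cup e')\le3$. Hence
$$\text{essential closures of disjoint arcs are within 2 of each other.} \tag{8}$$

### Lollipops and split curves

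Let $v$ be an arc strand and $u$ a closed strand. A **$(v,u)$-lollipop** consists of a ray $\beta\subset v$ and a $\beta$-loop $\alpha\subset u$ with one endpoint at the tip of $\beta$. Write $\beta=\beta_1\cup\beta_2$, where $\beta_2$ joins the endpoints of $\alpha$ and $\beta_1$ joins $\partial_0$ to the bicorn $\gamma=\alpha\cup\beta_2$.

The **curve of the lollipop** is $\gamma$ if $\gamma$ is essential. Otherwise $\gamma$ has a lobe $A$. By Lemma 2(a), $\beta_1$ lies outside $A$, and hence so does $\partial_0$. In this case the curve of the lollipop is the frontier of a regular neighbourhood of $\partial_0\cup\beta_1\cup A$. It is essential, and it runs once along $\gamma$, once along $\partial_0$ and twice along $\beta_1$.

For any strands $u,v$, call an essential curve $c$ **$(u,v)$-split** if both of the following hold.

- The graph $u\cup v\cup\partial_0$ carries $c$.
- Whenever $x,x'$ are disjoint closed strands with $x$ missing $u$ and $x'$ missing $v$, some representative of $c$ is the union of an arc missing $x$ and an arc missing $x'$.

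This condition is symmetric in $u$ and $v$. Essential bicorns and curves of lollipops are clearly split by their two strands.

**Lemma 5.** *(a) The essential curve provided by Lemma 2(b) is $(u,z)$-split.*

*(b) A $(u,v)$-split curve $c$ is within 1 of every closed strand that misses $u\cup v$. For $x,x'$ as in the definition, $c$ is within 2 of $x$ or of $x'$.*

*Proof.* (a) Only the case of two lobes needs proof. Let $x$ miss $u$, let $x'$ miss $z$, and let $x\cap x'=\emptyset$. An arc of $x$ in $A'$ has both ends on $z'$. Since it forms no null-homotopic bicorn with $z$, it cuts off a disc containing the $u$-side of $A'$. An arc of $x'$ in $A'$ would then lie in this disc and form a null-homotopic bicorn with $u$.

So $A'$ misses $x$ or $x'$, and likewise for $A''$. The curve is the union of an arc near $A'$ and an arc near $A''$. Hence it either misses one of $x,x'$ entirely or splits as required.

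(b) The first claim is clear. For the second, write $c=\alpha\cup\beta$ with $\alpha$ missing $x$ and $\beta$ missing $x'$. Suppose that $d(c,x)\ge3$ and $d(c,x')\ge3$. Then $h(c\cup x)=h(c\cup x')=N$ by Lemma 1(b).

After slightly shortening $\alpha$ and $\beta$, the graphs $\beta\cup x$ and $\alpha\cup x'$ are connected and disjoint. They are obtained from $c\cup x$ and $c\cup x'$ by deleting one arc, so each has rank at least $N-1$. Lemma 1(c) gives $2N-2\le N+1$. This contradicts $N\ge4$. ∎

The next lemma adapts the slim-triangle argument of [PS] to the presence of peripheral bicorns.

**Lemma 6.** *Let $z$ be a closed strand different from $u$ and $v$.*

*(a) An essential closure $c$ of a unicorn of $u,v$ is within 2 of $z$, or of the curve of a $(v,z)$-lollipop, or of the curve of a $(u,z)$-lollipop.*

*(b) The curve $c$ of a $(v,u)$-lollipop is within 2 of $z$, or of the curve of a $(v,z)$-lollipop, or of a $(u,z)$-split curve.*

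*Proof.* Let $\alpha\subset u$ and $\beta\subset v$ be the two segments, and put $K=\partial_0\cup\alpha\cup\beta$. Then $h(K)\le2$. In case (a), set $\gamma=c$, $\beta_2=\beta$ and $\beta_1=\emptyset$.

Suppose that two points of $z\cap K$, consecutive along $z$, both lie on $\beta$. The segment $z'$ between them defines a $(v,z)$-lollipop. The graph $K\cup z'$ carries its curve as well as $c$, and has rank at most 3, so we are done. In case (a) the same argument applies to $\alpha$. We may therefore assume that no two consecutive points lie on $\beta$, and in case (a) that no two lie on $\alpha$.

*Case 1: $z$ meets $\beta_2$.* If $|z\cap K|\le2$, then $z$ misses $\beta_1$. So $i(c,z)\le2$ and $d(c,z)\le2$.

Otherwise $z$ has an $\alpha$-loop $z'$ whose interior meets $K$ in a single point, lying on $\beta_2$. Let $\gamma'=\alpha'\cup z'$ be its bicorn. If $\gamma'$ had a lobe, then by Lemma 2(a) the arc $\gamma\setminus\alpha'$ would start and end outside the lobe while crossing $\gamma'$ exactly once. This is impossible, so $\gamma'$ is essential.

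A small perturbation of $\gamma'$ crosses $\gamma$ at most twice and misses $\beta_1\cup\partial_0$. Thus $i(c,\gamma')\le2$ and $d(c,\gamma')\le2$. The curve $\gamma'$ is $(u,z)$-split, and in case (a) it is the curve of a $(u,z)$-lollipop.

*Case 2: $z$ misses $\beta_2$ and $|z\cap\alpha|\le1$.* Then $|z\cap\beta_1|\le1$. If $z$ meets $\alpha$, then $\gamma$ is nonseparating, so $c=\gamma$ and $i(c,z)=1$. If not, then $i(c,z)\le2$. In both cases $d(c,z)\le2$.

*Case 3: $z$ misses $\beta_2$ and $|z\cap\alpha|\ge2$.* This occurs only in (b). Take consecutive $\alpha$-loops $z',z''$ of $z$. Each crosses $\beta_1$ at most once. By Lemma 5(a), $\alpha\cup z'\cup z''$ carries a $(u,z)$-split curve. If $\gamma$ is essential we are done, since $c=\gamma$ and $h(\gamma\cup z'\cup z'')\le3$.

So suppose that $\gamma$ has a lobe $A$. One of the two loops, say $z''$, lies in $A$, and the other lies outside. Let $\gamma'$ be the bicorn of $z'$. If $\gamma'$ is essential, push it off $A$. It crosses $\beta_1$ at most once, so $i(c,\gamma')\le2$ and we are done.

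Finally suppose that $\gamma'$ has a lobe $A'$. It suffices to show that $h(K\cup z'\cup z'')\le3$. The bicorn of $z''$ is parallel to $\gamma$, so $z''$ adds no rank. If $z'$ misses $\beta_1$, it adds at most one. If $z'$ crosses $\beta_1$, then $\partial_0\subset A'$, because the endpoint of $\beta_1$ on $\alpha$ lies outside $A'$ by Lemma 2(a). Then $z'$ creates two new cycles, one of which is $\gamma'$ and is homologous to $\partial_0$. Again the rank rises by at most one. ∎

### The shortcut

**Proposition 7.** *Let $G=(x_0,\dots,x_m)$ be a geodesic in $\mathcal C(S)$. Let $\bar a$ and $\bar b$ be arcs missing $x_0$ and $x_m$ respectively. Then every essential closure $c$ of an element $e\in\mathcal P(\bar a,\bar b)$ is within 8 of $G$.*

*Proof.* Suppose that $d(c,G)\ge9$. Then $m\ge1$, and $e=\alpha\cup\beta$ is a unicorn with $\alpha\subset\bar a$ and $\beta\subset\bar b$.

For $0\le j<m$, choose an arc strand $y_j$ missing $x_j\cup x_{j+1}$. It exists because the component of $S\setminus(x_j\cup x_{j+1})$ containing $\partial_0$ has negative Euler characteristic. For the finitely many indices $j>m$ used below, let $x_j$ be a parallel copy of $x_m$.

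**Step 1: a transition.** Each $y_j$ meets $e$, since otherwise (8) gives $d(c,x_j)\le3$. Let $\eta_j$ be the ray of $y_j$ ending at its first point on $e$. Together with an initial part of $\alpha$ or $\beta$, it forms a unicorn $e_j$. Let $c_j$ be an essential closure of $e_j$. Since $h(\partial_0\cup e\cup\eta_j)\le3$, we have $d(c,c_j)\le2$. Hence $d(c_j,G)\ge7$.

The ray $\eta_0$ ends on $\beta$, since otherwise $e_0$ misses $x_0$. Likewise $\eta_{m-1}$ ends on $\alpha$. So there is an $i$ such that $\eta_{i-1}$ ends on $\beta$ and $\eta_i$ ends on $\alpha$.

These two rays are disjoint. Otherwise their union would contain a unicorn missing both $e$ and $x_i$, and (8) would give $d(c,x_i)\le3$. Thus $e_{i-1}$ and $e_i$ are disjoint, and
$$d(c_{i-1},c_i)\le2. \tag{9}$$

Let $L_j$ be the set of curves of $(\bar b,x_j)$-lollipops. It is empty for $j\ge m$. By Lemma 5(b), every $(x_j,x_{j+3})$-split curve is within 2 of $G$. The same holds for every $(y_{i-1},x_{i+2})$-split curve, using the pair $x_i,x_{i+1}$.

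**Step 2: $c_{i-1}$ is within 2 of some $c'\in L_{i+5}$.** Apply Lemma 6(a) to $e_{i-1}$ with $z=x_{i+5}$. If the claim fails, then $c_{i-1}$ is within 2 of the curve $c^*$ of a $(y_{i-1},x_{i+5})$-lollipop.

Apply Lemma 6(b) to $c^*$ with $z=x_{i+2}$. Then $c^*$ is within 2 of $x_{i+2}$, or of a $(y_{i-1},x_{i+2})$-split curve, or of an $(x_{i+2},x_{i+5})$-split curve. In each case $d(c_{i-1},G)\le6$, a contradiction.

**Step 3: $c'$ is within 2 of some $c''\in L_{i+8}$.** We have $d(c',G)\ge5$. Apply Lemma 6(b) with $z=x_{i+8}$. Its other two alternatives would give $d(c',G)\le4$.

**Step 4: every $f\in L_j$ satisfies $d(f,x_m)\le m-j+2$.** Apply Lemma 6(b) with $z=x_{j+2}$, and then Lemma 5(b). We find that $d(f,x_{j+2})\le2$, or $f$ is within 2 of $L_{j+2}$, or $d(f,x_{j+1})\le3$. The claim follows by downward induction on $j$.

Steps 2–4 give
$$d(c_{i-1},x_m)\le4+(m-i-8)+2=m-i-2 .$$
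The arc $y_i$ also misses $x_i$. So the same argument along the reversed geodesic gives $d(c_i,x_0)\le i-2$. With (9) we obtain $m\le m-2$, a contradiction. ∎

**Proof of Theorem B.** First suppose that $n\ge1$ and $N\ge4$. Given a geodesic triangle, choose for each of its three vertices an arc that misses it. By (U2) there are pairwise disjoint arcs $e_1,e_2,e_3$, one from each of the three sets $\mathcal P(\cdot,\cdot)$. By Proposition 7, every essential closure of $e_k$ is within 8 of the corresponding side. By (8), any one of these closures is within 10 of all three sides.

To obtain 9, it suffices to find a vertex within 1 of an essential closure of each $e_k$. Put $Z=\partial_0\cup e_1\cup e_2\cup e_3$. Then $h(Z)\le4$, and $h(Z)\le3$ if $n=1$. So Lemma 1(b) supplies such a vertex unless $S$ is $S_{0,5}$ or $S_{1,3}$ and $h(Z)=4$.

Suppose that $S=S_{1,3}$ and $h(Z)=4$. Then $Z$ carries the homology of the capped-off torus. So two of the arcs, say $e_1$ and $e_2$, have nonseparating closures. Choose an arc $\eta$ from $\partial_0$ to another boundary component $\partial_1$, missing all the $e_k$. If $e_3$ cuts off a peripheral annulus, choose $\eta$ inside that annulus. For each $k$, the closure of $e_k$ that avoids the endpoint of $\eta$ is then essential, and it can be pushed off $\partial_0\cup\eta\cup\partial_1$. The frontier of a neighbourhood of $\partial_0\cup\eta\cup\partial_1$ is the required vertex.

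It remains to treat $S_{1,2}$ and closed surfaces. The graph $\mathcal C(S_{1,2})$ is isomorphic to $\mathcal C(S_{0,5})$ [L], so it is 10-hyperbolic. For $g\ge2$, capping the boundary gives a 1-Lipschitz map $\mathcal C(S_{g,1})\to\mathcal C(S_{g,0})$ with an isometric section (see [HPW, §5]). Lift a geodesic triangle by the section and project its centre back. This shows that $\mathcal C(S_{g,0})$ is 9-hyperbolic. ∎

## 5. Arc graphs and arc-and-curve graphs

**Proof of Theorem C.** Let $X=\mathcal A(S)$ and $\lambda=0$, or let $X=\mathcal{AC}(S)$ and $\lambda=1$. Now $d$ denotes distance in $X$, and arcs may end on any boundary components. For each vertex $a$, choose an arc $\bar a$ with a preferred end such that $d(a,\bar a)\le1$. Take $\bar a=a$ when $a$ is an arc.

Let $G=(x_0,\dots,x_m)$ be a geodesic from $a$ to $b$. By (U2), it suffices to show that every element of $\mathcal P(\bar a,\bar b)$ is within $4+\lambda$ of $G$.

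For $0\le j<m$, choose an arc $y_j$ within 1 of both $x_j$ and $x_{j+1}$, taking $y_j=x_j$ when $x_j$ is an arc. For $j<0$ put $x_j=a$ and $y_j=\bar a$. For $j\ge m$ put $x_j=b$ and $y_j=\bar b$. Write $\mathcal P(j,k)=\mathcal P(y_j,y_k)$.

A vertex within 1 of both $y_j$ and $y_k$ is within 1 of every element of $\mathcal P(j,k)$. Together with (U1), this gives the following three facts.

- Every element of $\mathcal P(j,j+1)$ is within 1 of $x_{j+1}$.
- Every element of $\mathcal P(j,j+2)$ is within $1+\lambda$ of $G$.
- Every element of $\mathcal P(j,j+4)$ is within $2+\lambda$ of $G$.

By the first fact, (U1) and downward induction on $j$,
$$d(e,x_m)\le m-j+1\qquad\text{for } e\in\mathcal P(j,m),\ \ -1\le j\le m. \tag{10}$$
Symmetrically, $d(e,x_0)\le j+2$ for $e\in\mathcal P(-1,j)$.

Suppose that $c\in\mathcal P(-1,m)$ and $d(c,G)\ge5+\lambda$. Let $i\ge-1$ be the largest index such that $c$ is within 1 of some $e\in\mathcal P(i,m)$. Then $i<m$, and by (U1) the arc $c$ is also within 1 of some $e'\in\mathcal P(-1,i+1)$.

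Since $d(e,G)\ge4+\lambda$, the arc $e$ is not within 1 of $\mathcal P(i,i+4)$. So it is within 1 of some $e_1\in\mathcal P(i+4,m)$. Since $d(e_1,G)\ge3+\lambda$, the arc $e_1$ is not within 1 of $\mathcal P(i+4,i+6)$. So it is within 1 of some $e_2\in\mathcal P(i+6,m)$. As $d(e_2,G)\ge2$, we have $i+6<m$.

Now (10) gives $d(e,x_m)\le m-i-3$. Symmetrically, $e'$ is within 2 of $\mathcal P(-1,i-5)$ with $i-5\ge0$, so $d(e',x_0)\le i-1$. Therefore
$$m\le(i-1)+2+(m-i-3)=m-2,$$
a contradiction. ∎

## References

- [A] T. Aougab, *Uniform hyperbolicity of the graphs of curves*, Geom. Topol. 17 (2013), 2855–2875.
- [B] B. H. Bowditch, *Uniform hyperbolicity of the curve graphs*, Pacific J. Math. 269 (2014), 269–280.
- [CJM] H. Chang, X. Jin and W. W. Menasco, *Origami edge-paths in the curve graph*, arXiv:2008.09179.
- [CRS] M. Clay, K. Rafi and S. Schleimer, *Uniform hyperbolicity of the curve graph via surgery sequences*, Algebr. Geom. Topol. 14 (2014), 3325–3344.
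- [HPW] S. Hensel, P. Przytycki and R. C. H. Webb, *1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs*, J. Eur. Math. Soc. 17 (2015), 755–762.
- [K] E. Kuno, *Uniform hyperbolicity for curve graphs of non-orientable surfaces*, arXiv:1504.02937. The constant 9 for $\mathcal{AC}(S)$ is proved there for orientable surfaces as well.
- [KK] T. Katayama and E. Kuno, *The bicorn curves on closed surfaces*, arXiv:2512.10306.
- [L] F. Luo, *Automorphisms of the complex of curves*, Topology 39 (2000), 283–298.
- [MM] H. A. Masur and Y. N. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999), 103–149.
- [PS] P. Przytycki and A. Sisto, *A note on acylindrical hyperbolicity of mapping class groups*, arXiv:1502.02176.
- [R] A. J. Rasmussen, *Uniform hyperbolicity of the graphs of nonseparating curves via bicorn curves*, arXiv:1707.08283.
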